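\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\G{\mathbb G}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
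\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cV{\mathcal V}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\dR{\mathrm{dR}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Grothendieck--Lefschetz for singular ample subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Grothendieck--Lefschetz theorem in characteristic zero for ample locally complete intersection subschemes, which may be arbitrarily singular and nonreduced. In particular, the theorem holds for every ample subvariety of a smooth projective variety. For any closed subscheme of a normal projective variety whose complement has small cohomological dimension, we show that the algebraizable line bundles have finite index in the Picard group of the formal completion. Examples show that the hypotheses cannot be dropped.
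\end{abstract}

\maketitle

\section{Introduction}

Following Ottem \cite{Ott12}, one calls a closed subscheme $Y$ of codimension $r$ in a projective variety $X$ of characteristic zero \emph{ample} when blowing it up produces an $(r-1)$-ample exceptional divisor. Effective ample divisors are the basic examples. For such a divisor in a smooth variety of dimension at least four, Grothendieck's theorem \cite[Expos\'e~XII]{SGA2} says that $\Pic(X)\to\Pic(Y)$ is an isomorphism, however singular or nonreduced $Y$ may be. In higher codimension, smooth zero loci of regular sections of ample vector bundles were treated by Sommese \cite{Som76}.

A version for ample subvarieties was found by de~Fernex and Lau \cite[Theorem~A]{dFL}. They assume that $X$ and $Y$ are both smooth, and express positivity through the coherent cohomological dimension of the complement. With $n=\dim X$, they show that $\Pic(X)\to\Pic(Y)$ is injective and bijective on $\Pic^0$ if $\cd(X\setminus Y)\le n-3$, and has finite cokernel if $\cd(X\setminus Y)\le n-4$. The cokernel is nonzero for Veronese varieties. As they explain, two ingredients of Grothendieck's argument are unavailable in higher codimension, namely the algebraization of formal bundles and Kodaira vanishing, and smoothness is assumed so that Hodge theory can be used instead.

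In this paper, we prove substitutes for both ingredients and use them to remove the smoothness assumptions.

\begin{introtheorem}[cf.\ Corollary~\ref{c:main}]
\label{th:A}
Let $X$ be an $n$-dimensional projective variety with rational singularities over an algebraically closed field of characteristic zero. Let $Y\subsetneq X$ be a closed subscheme which is either locally complete intersection in $X$ with ample normal bundle, or seminormal.
\begin{enumerate}
\item If $\cd(X\setminus Y)\le n-3$, then $\Pic(X)\to\Pic(Y)$ is injective and $\Pic^0(X)\to\Pic^0(Y)$ is an isomorphism.
\item If $\cd(X\setminus Y)\le n-4$ and $X$ is $\Q$-factorial, then $\Pic(X)$ has finite index in $\Pic(Y)$.
\end{enumerate}
\end{introtheorem}

The two cases cover all ample locally complete intersection subschemes of dimension at least $2$ and $3$, respectively. When $X$ is smooth, these include all reduced ample subschemes of those dimensions. The statement does not extend to all ample subschemes: it fails for certain Cohen--Macaulay ones in projective space (Example~\ref{eg:non-lci}).

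Theorem~\ref{th:A} is deduced from a result in which $Y$ is arbitrary. Let $\wh X$ be the formal completion of $X$ along $Y$, and let $\Pic_Y(X):=\varinjlim\Pic(V)$, where $V$ ranges over the Zariski open neighborhoods of $Y$.

\begin{introtheorem}[cf.\ Theorems~\ref{th:formal} and~\ref{th:structure}]
\label{th:B}
Let $X$ be an $n$-dimensional normal projective variety over an algebraically closed field of characteristic zero, and let $Y\subsetneq X$ be any closed subscheme.
\begin{enumerate}
\item If $\cd(X\setminus Y)\le n-3$, then the maps
\[
\Pic(X)\to\Pic_Y(X)\to\Pic(\wh X)\to\Pic(Y)
\]
are injective, and $\Pic_Y(X)$ has finite index in $\Pic(\wh X)$.
\item If $\cd(X\setminus Y)\le n-4$ and $X$ has rational singularities along $Y$, then there is a subgroup $W\cong\G_a^s$ of $\Pic^0(Y)$ such that $\Pic_Y(X)\oplus W\to\Pic(Y)$ is injective with finite cokernel.
\end{enumerate}
\end{introtheorem}

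By the first part, Grothendieck's effective Lefschetz condition holds for line bundles up to finite index. By the second, $W$ is the only obstruction to the finiteness of $\Pic(Y)/\Pic_Y(X)$. This group is not controlled by the cohomological dimension, even for integral locally complete intersections (Example~\ref{eg:cusp}). Its vanishing for ample subschemes of that kind comes from the next theorem, which is the main new tool of the paper.

\begin{introtheorem}[cf.\ Theorem~\ref{th:surj}]
\label{th:C}
Let $X$ be a projective variety over an algebraically closed field of characteristic zero, and let $Y\subsetneq X$ be a locally complete intersection subscheme with ample normal bundle along which $X$ has rational singularities. Then $H^i(\wh X,\O_{\wh X})\to H^i(Y,\O_Y)$ is surjective for $i<\dim Y$.
\end{introtheorem}

As a further application, we obtain a form of Kodaira vanishing in arbitrary codimension.

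\begin{introcorollary}[cf.\ Corollary~\ref{c:vanishing}]
\label{c:D}
In characteristic zero, if $Y$ is an ample locally complete intersection subscheme of a projective variety $X$ with rational singularities, then $H^i(X,\cI_Y)=0$ for $i\le\dim Y$.
\end{introcorollary}

Kodaira vanishing is false for $q$-ample line bundles in general \cite{Ott12}. Greb and K\"uronya \cite{GK} proved it for reduced effective $q$-ample divisors under log canonical or Du~Bois hypotheses. Vanishing theorems for locally complete intersections in projective space, in degrees below the codimension of the singular locus, are given in \cite{BBLSZ}. Theorem~\ref{th:C} and Corollary~\ref{c:D} impose no such conditions on the singularities of $Y$. For ample divisors on normal varieties, the questions addressed by Theorem~\ref{th:B} are studied in \cite{SGA2,RS06,Kol13,BdJ14}.

We prove Theorem~\ref{th:C} by applying the method of Deligne and Illusie \cite{DI87} to a derived de~Rham complex. The difficulty is that the Hodge filtration of this complex is not complete, and the ampleness of the normal bundle is what allows us to overcome it. Theorem~\ref{th:B} follows \cite{dFL} in its use of the exponential sequence and of cyclic covers, and handles the singularities of $X$ by means of $D$-modules. The last section shows that the hypotheses are needed. In particular, Theorem~\ref{th:A} is false in positive characteristic even when $X$ and $Y$ are smooth.

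\section{Ample subschemes and formal completions}
\label{s:prelim}

Unless otherwise stated, we work over an algebraically closed field $k$ of characteristic zero. Varieties are integral. Throughout the paper, $X$ is a projective variety of dimension $n$ and $Y\subsetneq X$ is a closed subscheme with ideal sheaf $\cI=\cI_Y$. We denote by $Y_m$ the subscheme defined by $\cI^m$.

We say that $Y$ is \emph{locally complete intersection} of codimension $r$ if $\cI$ is generated, near each point of $Y$, by a regular sequence of length $r$. In this case $\cN:=(\cI/\cI^2)^*$ is the normal bundle. The divided powers of a vector bundle $\cV$ are $\Gamma^a\cV=(\Sym^a\cV^*)^*$.

\begin{definition}[\cite{Ott12}]
A Cartier divisor $E$ on a projective scheme is \emph{$q$-ample} if, for each coherent sheaf $\cF$, the groups $H^i(\cF(mE))$ vanish for $i>q$ and $m\gg0$. A subscheme $Y\subset X$ of codimension $r$ is \emph{ample} if its blow-up has $(r-1)$-ample exceptional divisor.
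\end{definition}

A projective subscheme of $X\setminus Y$ has dimension at most $\cd(X\setminus Y)$. Cutting $X$ with general hyperplanes, we see that $\cd(X\setminus Y)\ge r-1$ if $Y$ has codimension $r$. Equality holds if $Y$ is ample \cite[Proposition~5.1]{Ott12}. An ample locally complete intersection has ample normal bundle \cite[Corollary~4.3]{Ott12}, and a reduced ample subscheme of a smooth variety is locally complete intersection \cite[Section~3]{Ott12}.

If $X$ is normal and $\cd(X\setminus Y)\le n-2$, then the complement of any neighborhood of $Y$ has codimension at least two. Hence $\Pic(X)\subset\Pic_Y(X)\subset\Cl(X)$, and $\Pic_Y(X)$ consists of the classes of Weil divisors that are Cartier along $Y$.

Inverse systems of finite dimensional vector spaces satisfy the Mittag-Leffler condition, and therefore
\[
H^i(\wh X,\wh\cF)=\varprojlim H^i(X,\cF/\cI^m\cF)
\quad\text{and}\quad
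\Pic(\wh X)=\varprojlim\Pic(Y_m)
\]
for $\cF$ coherent (see \cite[Exercise~II.9.6]{Har77} for the second formula). If $\pi\colon X'\to X$ is proper, $\wh{X'}$ is the completion along $\pi^{-1}(Y)$, and $\cG$ is coherent on $X'$, then
\begin{equation}
\label{eq:comparison}
(R^i\pi_*\cG)^\wedge\cong R^i\wh\pi_*\wh\cG
\end{equation}
by \cite[Th\'eor\`eme~4.1.5]{EGA3}.

\begin{lemma}
\label{l:exp}
If $k=\C$, there is a functorial exact sequence
\[
0\to H^1(Y,\Z)\to H^1(\wh X,\O_{\wh X})\to\Pic(\wh X)\xrightarrow{c_1}H^2(Y,\Z)\to H^2(\wh X,\O_{\wh X}).
\]
\end{lemma}

\begin{proof}
Every unit of the finite dimensional algebra $H^0(\O_{Y_m})$ is an exponential. The exponential sequence and GAGA thus give exact sequences
\begin{gather*}
0\to H^1(Y,\Z)\to H^1(\O_{Y_m})\to\Pic^0(Y_m)\to0,\\
0\to\Pic^0(Y_m)\to\Pic(Y_m)\to\ker\big(H^2(Y,\Z)\to H^2(\O_{Y_m})\big)\to0.
\end{gather*}
The left terms satisfy the Mittag-Leffler condition, since the first system is constant and the second is a quotient of $(H^1(\O_{Y_m}))_m$. So both sequences stay exact in the limit.
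\end{proof}

\begin{remark}
\label{r:C}
It suffices to prove the results of Sections~\ref{s:formal} and~\ref{s:GL} over $\C$. To see this, let $k\subset k'$ be an extension of algebraically closed fields. Cohomological dimension, normality, seminormality, rationality of singularities and ampleness are unaffected by the extension, and coherent cohomology and Picard schemes commute with it. The groups $\Pic(Y_m)$, and hence $\Pic(\wh X)$, inject into their counterparts over $k'$. A line bundle on a neighborhood of $Y_{k'}$ can be spread out over a finitely generated $k$-algebra and specialized to $k$. Therefore $\Pic_Y(X)$ injects into $\Pic_{Y_{k'}}(X_{k'})$, and an element of $\Pic(Y)$ or of $\NS(Y)=\NS(Y_{k'})$ that comes from the latter group already comes from the former.

Now fix a countable algebraically closed field of definition $k_0\subset k$ for $(X,Y)$ and an embedding $k_0\subset\C$. Finitely many elements of the above groups are always defined over a countable algebraically closed field $k_1$ with $k_0\subset k_1\subset k$, and the embedding extends to $k_1$. Applying the previous paragraph to $k_1\subset k$ and $k_1\subset\C$, we transfer injectivity statements and bounds on indices from $\C$ to $k$.
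\end{remark}

\section{Subschemes with ample normal bundle}
\label{s:normal}

In this section we prove Theorem~\ref{th:C}. No assumption is made on $X\setminus Y$. We begin with two known results.

\begin{theorem}[{\cite[Theorem~2]{Ste85}}]
\label{th:Steenbrink}
Let $\pi\colon X'\to X$ be a resolution which is an isomorphism over the smooth locus, and such that the reduced preimage $B$ of the singular locus is a simple normal crossing divisor. Then $R^c\pi_*\big(\Omega^e_{X'}(\log B)(-B)\big)=0$ for $c+e>n$.
\end{theorem}

Below, the total complex of a simplicial complex of sheaves is always formed with direct sums, and $F^\bullet$ denotes the filtration by the degree of forms.

\begin{theorem}[{\cite[Section~VIII.2.2]{Ill72}, \cite[Theorem~3.27 and Corollary~3.40]{Bha12}}]
\label{th:Bhatt}
Let $Y$ be a locally complete intersection subscheme of a Noetherian $\F_p$-scheme $X$. Let $\cD$ be the divided power envelope of $\cI\subset\O_X$, with divided power filtration $\cJ^{[\bullet]}$. Let $P_\bullet\to\O_Y$ be a simplicial resolution by $\O_X$-algebras whose stalks are polynomial algebras. Then
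\[
\big(\Tot\Omega^\bullet_{P_\bullet/\O_X},F^\bullet\big)\cong\big(\cD,\cJ^{[\bullet]}\big)
\]
in the filtered derived category of $\O_X$-modules.
\end{theorem}

Here $\cJ^{[a]}/\cJ^{[a+1]}\cong\Gamma^a\cN^*$ and $\cD/\cJ^{[p]}=\O_X/\cI^p$. We write $\phi$ for the absolute Frobenius.

\begin{theorem}
\label{th:surj}
Assume that $Y$ is locally complete intersection of dimension $d$ with ample normal bundle, and that $X$ has rational singularities along $Y$. Then $H^i(\wh X,\O_{\wh X})\to H^i(Y,\O_Y)$ is surjective for $i<d$.
\end{theorem}

\begin{proof}
By the Mittag-Leffler condition, it is enough to fix $m\ge1$ and show that
\begin{equation}
\label{eq:goal}
H^i(Y_m,\O_{Y_m})\to H^i(Y,\O_Y)\quad\text{is surjective for $i<d$.}
\end{equation}
Choose a projective resolution $\pi$ as in Theorem~\ref{th:Steenbrink}. If $X$ is smooth, then $\pi$ is the identity and $B=0$. We call a quasi-coherent sheaf $\cF$ on $X$ \emph{negative} if
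\[
H^i\big(X',L\pi^*\cF\otimes\Omega^b_{X'}(\log B)\big)=0\quad\text{whenever $i+b<d$.}
\]
This property is preserved by extensions and increasing unions. Here and below, we use that hypercohomology on a Noetherian space of finite dimension commutes with filtered colimits of possibly unbounded complexes.

\medskip\noindent
\emph{Step 1: negative vector bundles on $Y$.}
Let $\iota\colon Y\to X$ be the inclusion, let $r=n-d$, and set
\[
\cR^b:=\det\cN\otimes L\iota^*R\pi_*\big(\Omega^{n-b}_{X'}(\log B)(-B)\big).
\]
This is a bounded complex with coherent cohomology, and by Theorem~\ref{th:Steenbrink} it lies in degrees $\le b$. If $\cV$ is a vector bundle on $Y$, then $\iota_*\cV$ is a perfect complex with dual $\iota_*(\cV^*\otimes\det\cN)[-r]$. Serre duality on $X'$ and the projection formula give
\begin{equation}
\label{eq:dual}
H^i\big(X',L\pi^*\iota_*\cV\otimes\Omega^b_{X'}(\log B)\big)^*\cong H^{d-i}(Y,\cV^*\otimes\cR^b).
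\end{equation}
Thus $\cV$ is negative if and only if $R\Gamma(Y,\cV^*\otimes\cR^b)$ lies in degrees $\le b$ for every $b$. Serre vanishing for ample vector bundles, applied to the cohomology sheaves of $\cR^b$, now yields the following.
\begin{itemize}
\item[$(*)$] If $\cT$ and $\cA$ are vector bundles on $Y$ and $\cA$ is ample, then $\cT\otimes\Gamma^l\cA^*$ is negative for $l\gg0$.
\end{itemize}

\medskip\noindent
\emph{Step 2: reduction to positive characteristic.}
Spread out $X$, $Y$, $X'$, $B$ and $\pi$ to flat projective models over a subring $A\subset k$ which is smooth over $\Z$. After localizing $A$, we may assume that:
\begin{itemize}
\item $X'_A$ is smooth over $A$ and $B_A$ has relative simple normal crossings;
\item $Y_A\subset X_A$ is locally complete intersection, also on the fibers, with relatively ample normal bundle;
\item $R\pi_*\O_{X'_A}=\O_{X_A}$ near $Y_A$, and each $\cR^b_A$ lies in degrees $\le b$;
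\item $(Y_m)_A$ is flat over $A$, and the cohomology modules of $\O_{(Y_m)_A}$ and $\O_{Y_A}$, as well as the cokernels of the maps between them, are free.
\end{itemize}
By Serre vanishing over $A$, there is an $a_0\ge1$ such that $R\Gamma(Y_A,\Sym^a\cN_A\otimes\cR^b_A)$ lies in degrees $\le b$ for all $a\ge a_0$ and all $b$. All these complexes commute with derived base change, which preserves upper bounds on degrees. Hence \eqref{eq:dual} and $(*)$ hold on every fiber, and on every fiber
\begin{equation}
\label{eq:a0}
\Gamma^a\cN^*\ \text{is negative for all $a\ge a_0$.}
\end{equation}

Choose a closed point of $\Spec A$ whose residue field $\kappa$ has characteristic $p>\max\{m,a_0+n\}$. It suffices to prove \eqref{eq:goal} on this fiber, and from now on $X$, $Y$, $X'$, $B$ denote the schemes over $\kappa$. Since $A$ is smooth over $\Z$, the map $A\to\kappa$ lifts to $W_2(\kappa)$. This provides flat liftings $\wt X$, $\wt Y$, $\wt X'$, $\wt B$ and a lifting $\wt\pi$ of $\pi$.

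The bundle $\phi^*\cN$ on $Y$ is ample because $\phi$ is finite. By $(*)$, \eqref{eq:a0} and Lemma~\ref{l:PD} below,
\begin{equation}
\label{eq:J}
\cJ^{[a]}\ \text{is negative for all $a\ge a_0$.}
\end{equation}

\medskip\noindent
\emph{Step 3: the Hodge filtration.}
Let $\wt P_\bullet\to\O_{\wt Y}$ be the standard simplicial resolution by free $\O_{\wt X}$-algebras. By flatness over $W_2(\kappa)$, its reduction $P_\bullet$ modulo $p$ resolves $\O_Y$. Set $\wt Q_\bullet=\wt\pi^*\wt P_\bullet$ and $Q_\bullet=\pi^*P_\bullet$, and consider the complexes
\[
\Lambda:=\Tot\Omega^\bullet_{P_\bullet/\O_X},\qquad
K:=\Tot\Omega^\bullet_{Q_\bullet/\kappa}(\log B),\qquad
G^j:=F^jK/F^{j+1}K.
\]
In each simplicial degree $s$, the stalks of $F^a\Omega^\bullet_{P_s/\O_X}$ are obtained by base change from complexes of $\F_p$-vector spaces. Filtering by the simplicial degree, we see that $F^a\Lambda$ is K-flat, and the same goes for $\gr^a_F\Lambda$. By Theorem~\ref{th:Bhatt}, it follows that
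\[
\pi^*F^a\Lambda\cong L\pi^*\cJ^{[a]}\quad\text{and}\quad
\pi^*\gr_F^a\Lambda\cong L\pi^*\iota_*\Gamma^a\cN^*.
\]

The exact sequences
\[
0\to Q_s\otimes\Omega^1_{X'}(\log B)\to\Omega^1_{Q_s/\kappa}(\log B)\to\Omega^1_{Q_s/\O_{X'}}\to0
\]
induce finite filtrations on $F^jK$ and on $G^j$. Their graded pieces are, respectively,
\[
\pi^*F^{j-b}\Lambda\otimes\Omega^b_{X'}(\log B)[-b]
\quad\text{and}\quad
\pi^*\gr_F^{j-b}\Lambda\otimes\Omega^b_{X'}(\log B)[-b],
\qquad 0\le b\le n.
\]
In particular, the dimensions $h^i(G^j):=\dim_\kappa H^i(X',G^j)$ are finite. Since $p-n\ge a_0$, \eqref{eq:a0} and \eqref{eq:J} give
\begin{equation}
\label{eq:high}
H^i(X',F^pK)=0\quad\text{and}\quad H^i(X',G^j)=0\qquad\text{for $i<d$ and $j\ge p$.}
\end{equation}
The first vanishing implies that
\begin{equation}
\label{eq:upper}
h^i(F^1K)\le\sum_{j=1}^{p-1}h^i(G^j)\quad\text{for $i<d$.}
\end{equation}

\medskip\noindent
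\emph{Step 4: the conjugate filtration.}
Let $K_j\subset K$ be the total complex of the truncations $\tau_{\le j}\Omega^\bullet_{Q_s/\kappa}(\log B)$. These subcomplexes exhaust $K$. The Cartier isomorphism gives quasi-isomorphisms $K_j/K_{j-1}\simeq G^j$. They are Frobenius-semilinear, which does not affect dimensions since $\kappa$ is perfect. By \eqref{eq:high}, the complex $K/K_{p-1}$ has no hypercohomology in degrees less than $d$.

On the other hand, the diagrams of Lemma~\ref{l:DI} below are functorial, so we may apply them to $\wt Q_\bullet$ and take total complexes. As $\Tot$ preserves termwise quasi-isomorphisms, we get $K_{p-1}\simeq\bigoplus_{j<p}G^j$. Therefore
\[
h^i(K)=h^i(K_{p-1})=\sum_{j=0}^{p-1}h^i(G^j)\quad\text{for $i<d$.}
\]
Comparing with \eqref{eq:upper}, we see from the exact sequence
\[
H^i(X',F^1K)\to H^i(X',K)\to H^i(X',G^0)
\]
that the second map is surjective for $i<d$.

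The map $K\to G^0\cong L\pi^*\O_Y$ factors through $\pi^*\Lambda\cong L\pi^*\cD$. Since $R\pi_*\O_{X'}=\O_X$ near $Y$, the projection formula shows that $H^i(X,\cD)\to H^i(Y,\O_Y)$ is surjective for $i<d$. Finally, $\cD\to\O_Y$ factors through $\O_X/\cI^p$, and hence through $\O_{Y_m}$. This proves \eqref{eq:goal}.
\end{proof}

It remains to prove the two lemmas. The first is not a formal consequence of \eqref{eq:a0}, because $\cD$ is not complete. We compare the divided power filtration with the conjugate filtration of $\cD$, for which see also \cite[Section~3]{Bha12}.

\begin{lemma}
\label{l:PD}
Let $Y$ be a locally complete intersection subscheme of codimension $r$ of a Noetherian $\F_p$-scheme $X$. Let $\mathfrak S$ be a class of quasi-coherent sheaves on $X$ which contains $0$ and is closed under isomorphisms, extensions and increasing unions. Assume that:
\begin{enumerate}
\item $\Gamma^a\cN^*\in\mathfrak S$ for all $a\ge a_0$;
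\item for every vector bundle $\cT$ on $Y$, we have $\cT\otimes\Gamma^l(\phi_Y^*\cN^*)\in\mathfrak S$ for $l\gg0$.
\end{enumerate}
Then $\cJ^{[a]}\in\mathfrak S$ for all $a\ge a_0$.
\end{lemma}

\begin{proof}
Let $\cI^{(p)}$ be the ideal generated by the $p$-th powers of sections of $\cI$, and set $\cI^c=\O_X$ for $c\le0$. A regular sequence $f_1,\dots,f_r$ generating $\cI$ locally defines a map $\F_p[t_1,\dots,t_r]\to\O_X$ which is flat along $Y$. Divided power envelopes commute with flat base change \cite[3.21]{BO78}, so $\cD$ is locally the base change of $\F_p\langle t_1,\dots,t_r\rangle$. Writing $f^{[pe]}=\prod f_i^{[pe_i]}$ for $e\in\mathbb N^r$, we obtain
\begin{equation}
\label{eq:basis}
\cD=\bigoplus_e(\O_X/\cI^{(p)})\,f^{[pe]},\qquad
\cJ^{[a]}=\bigoplus_e\cI^{a-p|e|}\,(\O_X/\cI^{(p)})\,f^{[pe]}.
\end{equation}
For the same reason, $\cT^c:=(\cI^c+\cI^{(p)})/(\cI^{c+1}+\cI^{(p)})$ is a vector bundle on $Y$, and it is zero unless $0\le c\le r(p-1)$.

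Let $\cD_l\subset\cD$ be the $\O_X$-submodule generated by all products $g_1^{[pe_1]}\cdots g_s^{[pe_s]}$ with $g_i\in\cI$ and $\sum e_i\le l$. This is a globally defined multiplicative filtration. In the associated graded algebra we have, for $g,h\in\cI$ and $c\in\O_X$,
\begin{gather*}
(cg)^{[pe]}=c^{pe}g^{[pe]},\qquad
g^{[pe]}g^{[pe']}=\binom{e+e'}{e}g^{[p(e+e')]},\\
(g+h)^{[pe]}=\sum_{e'+e''=e}g^{[pe']}h^{[pe'']}.
\end{gather*}
The last identity holds because $g^{[i]}$ is an $\O_X$-multiple of $g^{[p\lfloor i/p\rfloor]}$, so that $g^{[i]}h^{[pe-i]}\in\cD_{e-1}$ when $p\nmid i$. These are the defining relations of a divided power algebra, twisted by Frobenius. Hence $g^{[e]}\mapsto g^{[pe]}$ defines surjections
\begin{equation}
\label{eq:conj}
\phi_X^*\iota_*\Gamma^l\cN^*\to\cD_l/\cD_{l-1}.
\end{equation}
By induction on $l$, it follows that $\cD_l$ is the sum of the terms of \eqref{eq:basis} with $|e|\le l$. Then \eqref{eq:conj} sends a basis over $\O_X/\cI^{(p)}$ to a basis, so it is an isomorphism.

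Now set $\cG_{l,c}:=(\cD_l\cap\cJ^{[c]})/(\cD_l\cap\cJ^{[c+1]})$. From \eqref{eq:basis} and \eqref{eq:conj} we get
\[
\cG_{l,c}=\Gamma^c\cN^*\ \text{ if $c\le pl$},\qquad
\cG_{l,c}/\cG_{l-1,c}\cong\cT^{c-pl}\otimes\Gamma^l(\phi_Y^*\cN^*)\ \text{ for all $l$ and $c$.}
\]
By (2), there is an $l_0$ such that $\cT^{c}\otimes\Gamma^{l}(\phi_Y^*\cN^*)\in\mathfrak S$ for all $c$ and all $l\ge l_0$. Let $l\ge l_0+r$ and $c\ge a_0$. If $c\le pl$, then $\cG_{l,c}\in\mathfrak S$ by (1). If $c>pl$, then $\cG_{l,c}$ has a finite filtration with quotients $\cT^{c-pl'}\otimes\Gamma^{l'}(\phi_Y^*\cN^*)$ for $l'\le l$. Such a quotient is nonzero only if $pl'\ge c-r(p-1)>p(l-r)$, and then $l'\ge l_0$. So again $\cG_{l,c}\in\mathfrak S$.

Since $\cD_l\cap\cJ^{[c]}=0$ for $c>pl+r(p-1)$, we conclude that $\cD_l\cap\cJ^{[a]}\in\mathfrak S$ for $a\ge a_0$ and $l\ge l_0+r$. The union of these sheaves over $l$ is $\cJ^{[a]}$.
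\end{proof}

The second lemma is the decomposition theorem of Deligne and Illusie \cite{DI87} in logarithmic form. We include a proof because we need functoriality at the level of complexes. The module $E$ used in it is a variant of the total $p$-differentials of \cite{DKRZ}.

\begin{lemma}
\label{l:DI}
Let $\kappa$ be a perfect field of characteristic $p$, and let $\wt X'$ be a smooth $W_2(\kappa)$-scheme with a relative simple normal crossing divisor $\wt B$. For a sheaf of $\O_{\wt X'}$-algebras $\wt Q$ whose stalks are polynomial algebras, set $Q=\wt Q/p\wt Q$ and $\Omega^\bullet=\Omega^\bullet_{Q/\kappa}(\log B)$. For $0\le j<p$, there are maps of complexes
\[
\Omega^j[-j]\longrightarrow(\Omega^1)^{\otimes j}[-j]\longleftarrow T^{\otimes j}\longrightarrow\tau_{\le j}\phi_*\Omega^\bullet,
\]
functorial in $\wt Q$, such that the middle map is a quasi-isomorphism and the induced map $\Omega^j\to\cH^j(\phi_*\Omega^\bullet)$ is, up to sign, the inverse Cartier isomorphism.
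\end{lemma}

\begin{proof}
The logarithmic Cartier isomorphism holds for $Q$, since its stalks are filtered colimits of smooth algebras on which $B$ has simple normal crossings. It is multiplicative, and in degree one it is given by $da\mapsto a^{p-1}da$ and $d\log u\mapsto d\log u$.

Let $M\subset\O_{\wt X'}$ be the sheaf of monoids generated by the units and the local equations $z_i$ of the components of $\wt B$. Let $S(x,y)=(x^p+y^p-(x+y)^p)/p\in\Z[x,y]$. Define $E$ to be the $Q$-module generated by the module $\phi_*Q$ and by symbols $[a]$ for $a\in\wt Q$ and $\langle u\rangle$ for $u\in M$, subject to the relations
\begin{gather*}
[a+b]=[a]+[b]+S(a,b),\qquad [ab]=a[b]+b[a],\\
\langle uv\rangle=\langle u\rangle+\langle v\rangle,\qquad [u]=u\langle u\rangle,
\end{gather*}
where $S(a,b)$ is reduced modulo $p$ and regarded as a section of $\phi_*Q$. Modulo $\phi_*Q$, these are the relations of the universal logarithmic derivation with values in a $Q$-module. As $\kappa$ is perfect, the cokernel of $\phi_*Q\to E$ is therefore $\Omega^1$.

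The map $\phi_*Q\to E$ is split injective on stalks. Indeed, each stalk of $\wt Q$ has a lifting $\wt\phi$ of Frobenius which preserves the stalk of $\O_{\wt X'}$ and satisfies $\wt\phi(z_i)=z_i^p$. Write $\wt\phi(a)=a^p+p\delta(a)$ with $\delta(a)\in Q$. Then $[a]\mapsto\delta(a)$ and $\langle v\prod z_i^{e_i}\rangle\mapsto\delta(v)/v^p$, for $v$ a unit, respect the relations and define a retraction.

Let $T=[\phi_*Q\to E]$, placed in degrees $0$ and $1$. By the above, $T\to\Omega^1[-1]$ is a homotopy equivalence on stalks, and so are its tensor powers. Define $T\to\phi_*\Omega^\bullet$ to be the identity in degree $0$, and in degree $1$ by
\[
g\mapsto dg\quad(g\in\phi_*Q),\qquad[a]\mapsto-a^{p-1}da,\qquad\langle u\rangle\mapsto-d\log u.
\]
These forms are closed and satisfy the four relations, so we have a $Q$-linear map of complexes. On $\cH^1$ it is minus the inverse Cartier isomorphism. The exterior product gives a map $T^{\otimes j}\to\phi_*\Omega^\bullet$, which lands in $\tau_{\le j}$ because $T^{\otimes j}$ is zero in degrees greater than $j$. For the first map in the statement, we take the antisymmetrization section of $(\Omega^1)^{\otimes j}\to\Omega^j$, which is defined since $j!$ is invertible. None of the three maps involves a choice.
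\end{proof}

\section{Line bundles on the formal completion}
\label{s:formal}

In this section $Y$ is arbitrary. We set $U=X\setminus Y$ and $q=\cd(U)$. We fix a projective resolution $\pi\colon X'\to X$ such that $D:=\pi^{-1}(Y)_{\mathrm{red}}$ is a simple normal crossing divisor. We write $U'=X'\setminus D$, and $\wh{X'}$ for the completion of $X'$ along $D$. In view of Remark~\ref{r:C}, all proofs in this section and the next are given over $\C$.

The first lemma is a standard application of vanishing theorems and Hodge theory; compare \cite[Section~5]{Ott12} and \cite{GK}.

\begin{lemma}
\label{l:coh}
For any vector bundle $\cF$ on $X$, the maps
\[
H^i(X',\pi^*\cF)\to H^i(\wh{X'},\wh{\pi^*\cF})\quad\text{and}\quad H^i(X',\O_{X'})\to H^i(D,\O_D)
\]
are bijective for $i\le n-q-2$ and injective for $i=n-q-1$. This remains true if $\pi$ is only generically finite and surjective instead of birational.
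\end{lemma}

\begin{proof}
By Serre duality and the Grauert--Riemenschneider vanishing $R^{c}\pi_*\omega_{X'}=0$ for $c>0$, the space $\varprojlim H^i(X',\pi^*\cF(-mD))$ is the dual of
\[
H^{n-i}(U',\omega_{X'}\otimes\pi^*\cF^*)=H^{n-i}(U,\pi_*\omega_{X'}\otimes\cF^*).
\]
So it vanishes for $i<n-q$, which proves the assertion on the first map.

For every $m\ge1$, the extension by zero of the constant sheaf $\C_{U'}$ is a subsheaf of $\O^{\mathrm{an}}_{X'}(-mD)$. This gives a map
\begin{equation}
\label{eq:rho}
\rho\colon H^i_c(U',\C)\to\varprojlim H^i(X',\O_{X'}(-mD)).
\end{equation}
Its component with $m=1$ is surjective, by the degeneration of the Hodge spectral sequence of $\Omega^\bullet_{X'}(\log D)(-D)$ (see \cite[Theorem~3.2]{EV92}). Hence $H^i(X',\O_{X'}(-D))=0$ for $i<n-q$, and the assertion on the second map follows.
\end{proof}

The cohomological dimension of $U'$ can be much larger than $q$, so there is no Lefschetz theorem for the singular cohomology of the pair $(X',D)$. The next proposition is a replacement for classes pulled back from $X$. It is important that the boundary degree $i=n-q$ is allowed.

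\begin{proposition}
\label{p:key}
Let $c\in H^i_c(U,\C)$ with $i\le n-q$. If $\pi^*c$ is in the kernel of the map $\rho$ in \eqref{eq:rho}, then $\pi^*c=0$.
\end{proposition}

\begin{proof}
Set $j=n-i$, so that $j\ge q$ and $H^{n+j}(U',\C)$ is the Poincar\'e dual of $H^i_c(U',\C)$. Consider the natural map
\[
\epsilon\colon H^j(U',\omega_{U'})=\varinjlim H^j(X',\omega_{X'}(mD))\to H^{n+j}(U',\C).
\]
Up to a nonzero constant, $\rho$ is the transpose of $\epsilon$. Indeed, $\rho$ sends the class of a compactly supported closed form to the class of its $(0,i)$-component, and only this component contributes to the product with an $(n,j)$-form. Thus $\pi^*c$ is orthogonal to the image of $\epsilon$. It is also orthogonal to the kernel of the push-forward $\pi_*\colon H^{n+j}(U',\C)\to H^i_c(U,\C)^*$. It suffices to show that these two subspaces span $H^{n+j}(U',\C)$.

Embed $X$ in $\P^N$, set $P=\P^N\setminus Y$, and let $f\colon U'\to P$ be the projective morphism induced by $\pi$. We use algebraic right $D$-modules, for which we refer to \cite{HTT08}, and write $H^j_{\dR}(-)$ for the $j$-th cohomology of the direct image to a point. By the decomposition theorem \cite[Th\'eor\`eme~6.2.5]{BBD82} and the Riemann--Hilbert correspondence,
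\[
f_+\omega_{U'}\cong\cS\oplus\cQ,
\]
where $\cS$ is a simple $D_P$-module with support $U$, and $\cQ$ is a complex supported on a proper closed subset of $U$. Accordingly,
\[
H^{n+j}(U',\C)=H^j_{\dR}(\cS)\oplus H^j_{\dR}(\cQ).
\]

We first check that $\pi_*$ kills the second summand. Let $\mathbb D$ denote the Verdier dualizing complex. The map $\pi_*$ is induced by the trace $R\pi_*\mathbb D_{U'}\to\mathbb D_U$, and
\[
\Hom(R\pi_*\mathbb D_{U'},\mathbb D_U)=\Hom(\mathbb D_{U'},\mathbb D_{U'})=\C.
\]
The decomposition splits this one-dimensional space into two summands, corresponding to $\cS$ and $\cQ$. The first is nonzero, because the trace is generically an isomorphism. So the second is zero, as required.

It remains to show that $H^j(U',\omega_{U'})$ surjects onto $H^j_{\dR}(\cS)$. The map $\epsilon$ is obtained by applying $H^j_{\dR}$ to the action map $\omega_{U'}\otimes_{\O}D_{U'}\to\omega_{U'}$. By the projection formula and Grauert--Riemenschneider vanishing,
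\[
f_+(\omega_{U'}\otimes_\O D_{U'})=f_*\omega_{U'}\otimes_\O D_P
\]
is concentrated in degree zero. Projecting to $\cS$, we get a morphism of $D_P$-modules $u\colon f_*\omega_{U'}\otimes_\O D_P\to\cS$. It is nonzero over the locus where $f$ is an embedding, and hence it is surjective because $\cS$ is simple.

The kernel $\cK$ of $u$ is supported on $U$. Its de~Rham complex has terms $\cK\otimes\bigwedge^eT_P$ in degrees $-e\le0$. Each term is a filtered union of successive extensions of coherent $\O_U$-modules, so it has no cohomology in degrees greater than $q$. As $j\ge q$, we get $H^{j+1}_{\dR}(\cK)=0$. Therefore $H^j_{\dR}(u)$ is surjective.
\end{proof}

\begin{lemma}
\label{l:Pic0}
Assume that $k=\C$ and $q\le n-3$. Then $\Pic^0(X')\to\Pic^0(D)$ is an isomorphism, and every line bundle on $\wh{X'}$ with $c_1=0$ in $H^2(D,\Z)$ is the completion of an element of $\Pic^0(X')$.
\end{lemma}

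\begin{proof}
By Lemma~\ref{l:coh}, we have $H^1(\O_{X'})\cong H^1(\O_{\wh{X'}})\cong H^1(\O_D)$. The second assertion then follows from Lemma~\ref{l:exp}. We also see that $\Pic^0(X')\to\Pic^0(D)$ is surjective with finite kernel. To show that the kernel is trivial, we argue as in \cite[Section~3]{dFL}. An element of order $e$ in the kernel defines a connected \'etale cover $X''\to X'$ in which the preimage of $D$ consists of $e$ disjoint copies of $D$. This preimage is connected by Lemma~\ref{l:coh} applied to $X''\to X$, so $e=1$.
\end{proof}

\begin{theorem}
\label{th:formal}
Assume that $X$ is normal and $\cd(X\setminus Y)\le n-3$. Then:
\begin{enumerate}
\item The map $\Pic_Y(X)\to\Pic(\wh X)$ is injective with finite cokernel.
\item The map $\Pic(\wh X)\to\Pic(D)$ is injective, and hence so is $\Pic(\wh X)\to\Pic(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $X$ is normal, \eqref{eq:comparison} gives $\wh\pi_*\O_{\wh{X'}}=\O_{\wh X}$. Thus, for $\cL\in\Pic(\wh X)$ and $\cM\in\Pic(X')$,
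\begin{equation}
\label{eq:push}
\wh\pi^*\cL\cong\wh\cM\quad\Longrightarrow\quad\cL\cong\wh\pi_*\wh\cM\cong(\pi_*\cM)^\wedge.
\end{equation}
In this case $\pi_*\cM$ is invertible near $Y$, by faithful flatness of completion, and $\cL$ comes from $\Pic_Y(X)$.

If $\cL$ is trivial on $D$, then $\wh\pi^*\cL$ is trivial by Lemma~\ref{l:Pic0}, and $\cL$ is trivial by \eqref{eq:push}. This proves (2).

By Lemma~\ref{l:coh} and \eqref{eq:comparison}, we have $H^0(X,\cF)=H^0(\wh X,\wh\cF)$ for every vector bundle $\cF$ on $X$. The same holds for reflexive sheaves, since these are kernels of maps of vector bundles. An element of $\Pic_Y(X)$ is represented by a reflexive sheaf of rank one on $X$. If its completion is trivial, then the sheaf has a global section generating it along $Y$, so it is trivial near $Y$. This gives the injectivity in (1).

For the cokernel, consider the homomorphism
\[
o\colon\Pic(\wh X)\to H^3_c(U',\Z),\qquad o(\cL)=\partial\,c_1(\wh\pi^*\cL),
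\]
where $\partial\colon H^2(D,\Z)\to H^3_c(U',\Z)$ is the connecting map. By naturality of $\partial$, the class $o(\cL)$ is pulled back from $H^3_c(U,\Z)$. Its image in $H^3(X',\O_{X'}(-mD))$ is the coboundary of the image of $c_1(\wh\pi^*\cL)$ in $H^2(\O_{mD})$, and the latter image is zero by Lemma~\ref{l:exp}. Since $3\le n-q$, Proposition~\ref{p:key} shows that $o(\cL)$ vanishes in $H^3_c(U',\C)$. So $o$ takes values in the torsion subgroup of $H^3_c(U',\Z)$, which is finite.

It is now enough to show that $\cL$ comes from $\Pic_Y(X)$ when $o(\cL)=0$. In this case $c_1(\wh\pi^*\cL)$ is the restriction of a class $\alpha\in H^2(X',\Z)$. The image of $\alpha$ in $H^2(\O_{X'})$ vanishes on $D$, and hence is zero by Lemma~\ref{l:coh}. Thus $\alpha=c_1(\cM)$ for a line bundle $\cM$ on $X'$. By Lemma~\ref{l:Pic0}, after twisting $\cM$ by an element of $\Pic^0(X')$ we have $\wh\pi^*\cL\cong\wh\cM$. We conclude by \eqref{eq:push}.
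\end{proof}

\section{Grothendieck--Lefschetz theorems}
\label{s:GL}

We keep the notation of the previous section, and now pass from $\wh X$ to $Y$.

\begin{theorem}
\label{th:structure}
Assume that $X$ is normal with rational singularities along $Y$, and that $\cd(X\setminus Y)\le n-3$. Let $W$ be the kernel of $\Pic^0(Y)\to\Pic^0(D)$. Then:
\begin{enumerate}
\item We have $W\cong\G_a^s$ with $s=h^1(\O_Y)-h^1(\O_{X'})$. For $\cM\in\Pic^0(X')$ the sheaf $\pi_*\cM$ is invertible near $Y$, and $\cM\mapsto(\pi_*\cM)|_Y$ induces an isomorphism
\[
\Pic^0(X')\times W\cong\Pic^0(Y).
\]
\item If $\cd(X\setminus Y)\le n-4$, then $\Pic_Y(X)\oplus W\to\Pic(Y)$ is injective with finite cokernel.
\item If $Y$ is locally complete intersection with ample normal bundle, or if $Y$ is seminormal, then $W=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $R\pi_*\O_{X'}=\O_X$ near $Y$, \eqref{eq:comparison} gives $H^i(\O_{\wh X})=H^i(\O_{\wh{X'}})$ for all $i$. By Lemma~\ref{l:coh}, the composition
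\begin{equation}
\label{eq:split}
H^i(\wh X,\O_{\wh X})\to H^i(Y,\O_Y)\to H^i(D,\O_D)
\end{equation}
is bijective for $i\le n-q-2$. In particular,
\[
H^1(\O_Y)=H^1(\O_{\wh X})\oplus\mathfrak w,\qquad\mathfrak w:=\ker\big(H^1(\O_Y)\to H^1(\O_D)\big),
\]
and $\dim\mathfrak w=s$. By Lemma~\ref{l:exp}, the subgroup $H^1(Y,\Z)$ lies in the first summand. Hence
\[
\Pic^0(Y)=\Pic^0(\wh X)\times\mathfrak w,\qquad\Pic^0(\wh X):=H^1(\O_{\wh X})/H^1(Y,\Z)\subset\Pic(\wh X),
\]
as complex Lie groups. The map $\Pic^0(\wh X)\to\Pic^0(D)$ is surjective by \eqref{eq:split} and injective by Theorem~\ref{th:formal}. So $W=\mathfrak w$. Being a connected commutative algebraic group without torsion, $W$ is a vector group. By Lemma~\ref{l:Pic0}, for each $\cM\in\Pic^0(X')$ there is a unique $\cL\in\Pic^0(\wh X)$ with $\wh\pi^*\cL\cong\wh\cM$, and $\cL\cong(\pi_*\cM)^\wedge$ by \eqref{eq:push}. The resulting holomorphic map $\Pic^0(X')\to\Pic^0(Y)$ is algebraic because its source is projective. This proves (1).

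The map in (2) is injective because $\Pic_Y(X)$ injects into $\Pic(D)$. If $q\le n-4$, then \eqref{eq:split} shows that $H^2(\O_{\wh X})\to H^2(\O_Y)$ is injective. So every class in $\NS(Y)\subset H^2(Y,\Z)$ maps to zero in $H^2(\O_{\wh X})$, and $\Pic(\wh X)\to\NS(Y)$ is surjective by Lemma~\ref{l:exp}. Together with the description of $\Pic^0(Y)$, this gives $\Pic(Y)=\Pic(\wh X)\oplus W$. Now (2) follows from Theorem~\ref{th:formal}.

For (3), we must show that $H^1(\O_{\wh X})\to H^1(\O_Y)$ is surjective. In the first case this is Theorem~\ref{th:surj}, since $\dim Y\ge n-q-1\ge2$. In the second case, consider the Du~Bois complex $\underline\Omega^0_Y$. It lies in nonnegative degrees, and $\cH^0(\underline\Omega^0_Y)$ is the structure sheaf of the seminormalization \cite[Section~5]{Sai00}. Thus $H^1(\O_Y)$ injects into $H^1(\underline\Omega^0_Y)$. As $H^1(Y,\C)$ surjects onto the latter space \cite{DB81}, it surjects onto $H^1(\O_Y)$, and this map factors through $H^1(\O_{\wh X})$.
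\end{proof}

\begin{corollary}
\label{c:main}
Assume that $X$ has rational singularities, and that $Y$ is either locally complete intersection with ample normal bundle or seminormal. If $\cd(X\setminus Y)\le n-3$, then $\Pic(X)\to\Pic(Y)$ is injective and $\Pic^0(X)\cong\Pic^0(Y)$. If $\cd(X\setminus Y)\le n-4$, then the cokernel is finite if and only if every Weil divisor on $X$ which is Cartier along $Y$ is $\Q$-Cartier.
\end{corollary}

\begin{proof}
Injectivity follows from Theorem~\ref{th:formal}. The map $\Pic^0(X)\to\Pic^0(X')$ is injective and bijective on tangent spaces, so it is an isomorphism. Hence $\Pic^0(X)\cong\Pic^0(Y)$ by Theorem~\ref{th:structure}. In particular, $\Pic(Y)/\Pic(X)$ is a quotient of $\NS(Y)$, and is finitely generated. If $q\le n-4$, it contains $\Pic_Y(X)/\Pic(X)$ with finite index, so it is finite exactly when this subgroup is torsion.
\end{proof}

\begin{corollary}
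\label{c:vanishing}
Assume that $X$ has rational singularities and that $Y$ is an ample locally complete intersection subscheme of dimension $d$. Then $H^i(X,\cI_Y)=0$ for $i\le d$.
\end{corollary}

\begin{proof}
Here $n-q-1=d$, and we have $H^i(\O_X)=H^i(\O_{X'})$ and $H^i(\O_{\wh X})=H^i(\O_{\wh{X'}})$. By Lemma~\ref{l:coh}, for $i\le d$ the space $H^i(\O_X)$ injects into $H^i(\O_D)$, and hence into $H^i(\O_Y)$. For $i<d$, the same lemma gives $H^i(\O_X)=H^i(\O_{\wh X})$, and this surjects onto $H^i(\O_Y)$ by Theorem~\ref{th:surj}.
\end{proof}

\section{Sharpness of the hypotheses}
\label{s:examples}

The finite cokernels in our results can be nonzero, as shown by Veronese embeddings \cite[Section~4]{dFL}. We now examine the hypotheses, working over $\C$ except in the last example. The first two examples show that neither condition in ``locally complete intersection with ample normal bundle'' can be omitted from Theorem~\ref{th:A}.

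\begin{example}
\label{eg:non-lci}
For each $d\ge2$, there is a Cohen--Macaulay ample subscheme $Y\subset\P^{2d+1}$ of dimension $d$ with $\Pic^0(Y)\cong\G_a$.

Take coordinates $x_0,\dots,x_d,y_0,\dots,y_d$, and let $\Pi\cong\P^d$ be the linear space with ideal sheaf $\mathfrak a=(x_0,\dots,x_d)$. Define a surjection
\[
\mathfrak a^2/\mathfrak a^3=\bigoplus_{i\le j}\O_\Pi(-2)\,x_ix_j\to\Omega^1_\Pi,\qquad x_ix_j\mapsto y_i\,dy_j-y_j\,dy_i.
\]
Let $\cI$ be the kernel of the induced map $\mathfrak a^2\to\Omega^1_\Pi$, and let $Y$ be the subscheme it defines. Under the linear projection to $\Pi$, we have
\[
\O_Y\cong\O_\Pi\oplus\O_\Pi(-1)^{\oplus(d+1)}\oplus\Omega^1_\Pi.
\]
So $Y$ is Cohen--Macaulay and $h^1(\O_Y)=1$.

Since $(x_0^2,\dots,x_d^2)\subset\cI\subset\mathfrak a^2$, the ideal $\cI$ becomes $\O(-2E)$ on the blow-up of $\Pi$, where $E$ is the exceptional divisor. This gives a surjective morphism to the blow-up of $Y$ under which the exceptional divisor pulls back to $2E$. The morphism is finite because $-E$ is ample over $\P^{2d+1}$. Linear spaces are ample, and $q$-ampleness can be checked after a finite surjective pull-back \cite[Proposition~2.3]{Ott12}. Hence $Y$ is ample, and $\Pic^0(Y)\cong\G_a$ by Theorem~\ref{th:structure}.
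\end{example}

\begin{example}
\label{eg:cusp}
There is an integral locally complete intersection threefold $Y\subset\P^N$ with $\cd(\P^N\setminus Y)=N-4$ and $\Pic^0(Y)\cong\G_a$.

Let $C$ be the cuspidal cubic, and let $G=\Z/5\Z$ permute the factors of $Z=C^5$ cyclically. The action is free outside the small diagonal, which is a curve. Let $Y\subset Z/G$ be the intersection of two general hypersurfaces of large degree, and let $Z_0\subset Z$ be its preimage. Then $Z_0\to Y$ is \'etale, so $Y$ is an integral threefold with complete intersection singularities.

Since $Z$ is Cohen--Macaulay, the Koszul complex and Serre duality and vanishing give $H^1(\O_{Z_0})=H^1(\O_Z)$, which is the regular representation of $G$. The normalization $(\P^1)^5\to Z$ is a homeomorphism, so $H^i(Z_0,\Q)=H^i((\P^1)^5,\Q)$ for $i\le2$ by the Lefschetz hyperplane theorem. Taking invariants, we find that $h^1(\O_Y)=1$, $b_1(Y)=0$ and $b_2(Y)=1$.

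By a theorem of Ogus \cite[Theorem~4.4]{Ogu73}, a locally complete intersection of dimension $d$ in $\P^N$ has complement of cohomological dimension less than $N-d$ if its complex cohomology agrees with that of $\P^N$ in degrees less than $d$. This applies to any embedding of $Y$, and $\Pic^0(Y)\cong\G_a$ by Theorem~\ref{th:structure}.
\end{example}

\begin{example}
The assumptions on $X$ in Theorem~\ref{th:A} cannot be omitted, even for ample divisors. The projective cone $X$ over the Segre variety $Y=\P^1\times\P^2$ has rational singularities but is not $\Q$-factorial, and $\Pic(X)=\Z$ while $\Pic(Y)=\Z^2$.

Next, let $R$ be the section ring of a sufficiently ample line bundle on an abelian variety $S$ of dimension at least $3$. The cone $X=\Proj R[z]$ is normal, with $\Pic(X)=\Z$. Let $Y$ be the hyperplane section defined by a nonzero $h\in R_1$, which contains the vertex. We have $H^1_{R_+}(R)=0$, and $H^2_{R_+}(R)=H^1(\O_S)$ is concentrated in degree zero. Therefore
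\[
H^1(\O_Y)=\bigoplus_{j\ge1}H^1_{R_+}(R/hR)_j\cong H^1(\O_S)\ne0,
\]
and $\Pic^0(Y)\ne0$.
\end{example}

\begin{example}
The bounds on the cohomological dimension are optimal. For a line $Y\subset X=\P^n$ with $n\ge2$, we have $\cd(X\setminus Y)=n-2$, and $H^1(\O_{\wh X})=\prod_mH^1(Y,\Sym^m\cN^*)$ is infinite dimensional. By Lemma~\ref{l:exp}, the group $\Pic(\wh X)$ does not inject into $\Pic(Y)$, and $\Pic_Y(X)$ has infinite index in it. A smooth quadric surface in $\P^3$ shows that $n-4$ cannot be replaced by $n-3$ in Theorems~\ref{th:A} and~\ref{th:B}.
\end{example}

\begin{example}
Both parts of Theorem~\ref{th:A} fail in every characteristic $p>0$. We use a well-known property of determinantal ideals. Let $m\ge3$, and let $O$ be the variety of $2\times(m+1)$ matrices of rank two. Its complement in the space of all matrices is Cohen--Macaulay of codimension $m$. In characteristic $p$, the local cohomology of a regular ring along a Cohen--Macaulay subscheme vanishes in degrees above the codimension \cite[Proposition~III.4.1]{PS73}. Hence $\cd(O)\le m-1$.

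Now $O$ is a torsor under a torus over the complement of the diagonal in $\P^m\times\P^m$, and also over the complement of the Segre variety $\P^1\times\P^m\subset\P^{2m+1}$. A coherent sheaf on the base of such a torsor is a direct summand of the push-forward of its pull-back. So both complements have cohomological dimension at most $m-1$, which is at most $n-4$ in each case. Both subvarieties are smooth with ample normal bundle. Yet restriction of line bundles has kernel $\Z$ in the first case and cokernel $\Z$ in the second.
\end{example}

The last example concerns the hypotheses of Theorem~\ref{th:A} as stated. We do not address what happens in positive characteristic if one assumes instead that the exceptional divisor is $(r-1)$-ample.

\end{document}
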